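\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Mod{{\rm Mod}}
\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\tr{{\rm tr}}
\def\sr{{\rm sr}}
\def\ind{{\rm ind}}
\def\MF{{\mathcal{MF}}}
\def\PMF{{\mathcal{PMF}}}
\def\cP{{\mathcal{P}}}
\def\cQ{{\mathcal{Q}}}

\begin{document}

\title[Linearity over a group ring]
{Mapping class groups of bordered surfaces are linear over the group ring of $\GL(m,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mapping class group of any compact orientable surface with nonempty boundary embeds in a group of invertible matrices of finite size over the integral group ring of $\GL(m,\Z)$, for some $m$. We also show that the mapping class group of a closed surface of genus $g\geq 3$ acts faithfully, commuting with the deck transformations, on the homology of a $\GL(m,\Z)$--covering of the space of configurations of $4g-4$ points. These are analogues in higher genus of the theorem of Bigelow and Krammer. Linearity over a field is not settled here.
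\end{abstract}

\maketitle

\section{Introduction and the results}

Throughout, $S$ is a compact connected oriented surface of genus $g$ with finitely many marked points, possibly none, in its interior. Its \emph{mapping class group} $\Mod(S)$ consists of the isotopy classes of those orientation--preserving diffeomorphisms which fix every boundary point and every marked point.

When $S$ is a disk, $\Mod(S)$ is a pure braid group. Bigelow~\cite{bigelow} and Krammer~\cite{krammer} proved that a representation of Lawrence~\cite{lawrence} embeds it in a group of matrices over $\Z[q^{\pm1},t^{\pm1}]$. This is the group ring of $\Z^2$, which enters as the deck group of a covering of a configuration space. Our first result is a theorem of the same form in every genus, with an arithmetic group in the place of $\Z^2$.

\begin{Theorem}\label{thm:main1}
Suppose that $S$ has nonempty boundary. Then there are positive integers $m$ and $N$ and an injective homomorphism
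\[
\Phi:\Mod(S)\longrightarrow \GL\big(N,\Z[\Lambda]\big),\qquad \Lambda=\GL(m,\Z).
\]
\end{Theorem}

Since $\GL(m,\Z)$ is a subgroup of $\Sp(2m,\Z)$, the coefficients may also be taken in the group ring of a symplectic group. The homomorphism and the two integers are described in Section~\ref{sec:matrices}.

Our second result covers surfaces without boundary. A regular covering is not required to be connected.

\begin{Theorem}\label{thm:main2}
Suppose that $g\geq 3$ and that $S$ has no boundary and $p\geq 0$ marked points. Let $C$ be the space of ordered configurations of $4g-4+p$ distinct unmarked points of $S$. For some $m$ there is a regular covering $\widehat C\to C$ with deck group $\GL(m,\Z)$ such that
\begin{enumerate}
\item[(i)] the diffeomorphisms representing elements of $\Mod(S)$ lift canonically to $\widehat C$, and the lifts commute with the deck group;
\item[(ii)] the resulting action of $\Mod(S)$ on $H_*(\widehat C;\Z)$ is faithful.
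\end{enumerate}
\end{Theorem}

The main open question in this subject is whether $\Mod(S)$ has a faithful finite--dimensional representation over a field when $g\geq 3$. We do not answer it. The ring $\Z[\Lambda]$ is not commutative, and $\GL(2,\Z[\Lambda])$ contains nonlinear groups, such as the wreath product $\Z\wr\Lambda$. Each finite--dimensional representation $V$ of $\Lambda$ turns $\Phi$ into an ordinary representation of dimension $N\dim V$, and we do not know whether any one of these is faithful.

Linearity over a field is known for the closed surface of genus two, by Korkmaz~\cite{k00} and Bigelow--Budney~\cite{bb}. In higher genus, lower bounds for the dimension of a faithful representation were found by Farb--Lubotzky--Minsky~\cite{flm} and Franks--Handel~\cite{fh}. Korkmaz~\cite{k11} showed that the symplectic representation is the only nontrivial one in dimension $2g$ and that none is faithful in dimension at most $3g-3$. His classification was extended by Kaufmann--Salter--Zhang--Zhong~\cite{kszz}. For surfaces with one boundary component, Brevidelli~\cite{brev} excluded faithful representations of dimension at most $g(g-1)$.

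In the positive direction, there are infinite families of representations whose kernels have trivial intersection. Examples come from the homology of all finite covers (Koberda~\cite{koberda}) and from the homology of all configuration spaces (Moriyama~\cite{moriyama}). The action on Fox derivatives over $\Z[\pi_1(S)]$ is faithful, but it is only semilinear. The work closest to ours is the search for a higher genus version of the Lawrence--Krammer--Bigelow representation, by An--Ko~\cite{ak}, Blanchet--Palmer--Shaukat~\cite{bps}, De Renzi--Martel~\cite{drm} and Detcherry--Martel~\cite{dm}. The last of these papers raises the question whether some representation on the twisted homology of a configuration space is faithful in higher genus. Those papers use coefficient groups of Heisenberg type. Theorem~\ref{thm:main2} gives a positive answer for arithmetic coefficients, with no twisting of the module structure.

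We record two consequences.

\begin{Corollary}
The Torelli group of a surface with one boundary component, and every pure braid group of a compact orientable surface with nonempty boundary, embed in $\GL(N,\Z[\GL(m,\Z)])$ for suitable $m$ and $N$.
\end{Corollary}

\begin{Corollary}
If $S$ is closed and $g\geq 3$, then $\Mod(S)$ embeds in the group of homotopy classes of self--equivalences of a finite complex of finitely generated free $\Z[\GL(m,\Z)]$--modules, for some $m$.
\end{Corollary}

The first holds because these groups are subgroups of the groups in Theorem~\ref{thm:main1}. For the second, replace $C$ by a homotopy equivalent finite complex and take the cellular chains of the covering in Theorem~\ref{thm:main2}.

The idea of the proofs is the following. The stretch factor of a pseudo--Anosov map appears on the homology of a branched double cover only if every singularity of odd order is a branch point. We let the branch points move, and compute the trace of the map on the homology of their configuration space by the Lefschetz formula. Each fixed configuration contributes an element of $\Lambda$. The set of singularities contributes the elements of largest spectral radius, so nothing else can cancel its contribution. The number of singularities is bounded in terms of $S$, and so one configuration space serves for the whole group.

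Several ingredients are borrowed. The matrices in Theorem~\ref{thm:main1} come from iterating the construction of Long and Moody~\cite{long}, which Souli\'e~\cite{soulie} extended to mapping class groups. The relation between orientability and homological eigenvalues is classical; see Band--Boyland~\cite{bbo} and McMullen~\cite{mcm}. Lefschetz traces on configuration spaces were used by Jiang--Zheng~\cite{jz} to study forcing of braids, and twisted Lefschetz numbers were used by Liu~\cite{liu1,liu2} to study the action of a mapping class on finite covers. The use of the openness of the principal stratum in Lemma~\ref{lem:normal} follows Gadre--Maher~\cite{gadre}.

The paper is organized as follows. Section~\ref{sec:prlm} contains three algebraic lemmas. Section~\ref{sec:mcg} collects what we need about normal subgroups and about fixed points. Section~\ref{sec:eig} defines the homomorphism to $\Lambda$ and proves Lemma~\ref{lem:main}, on which both theorems rest. Theorem~\ref{thm:main2} is proved in Section~\ref{sec:homology} and Theorem~\ref{thm:main1} in Section~\ref{sec:matrices}.

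\section{Preliminaries in linear algebra}\label{sec:prlm}

We write $\sr(A)$ for the spectral radius of a matrix $A$, and $\tr(f\,|\,V)$ for the trace of $f$ on a finite--dimensional complex vector space $V$. Groups act on the left.

\begin{lemma}\label{lem:interp}
Let $E$ be a finite subset of $\GL(m,\C)$ and let $c>0$. There are finite--dimensional representations $V_1,\ldots,V_s$ of $\GL(m,\C)$ and complex numbers $a_1,\ldots,a_s$ such that, for every $A\in E$,
\[
\sum_{i=1}^s a_i\,\tr(A\,|\,V_i)=
\begin{cases}1&\text{if }\sr(A)\geq c,\\ 0&\text{if }\sr(A)<c.\end{cases}
\]
\end{lemma}

\begin{proof}
The point $e(A)=\big(\tr(A\,|\wedge^k\C^m)\big)_{1\leq k\leq m}$ of $\C^m$ determines the characteristic polynomial of $A$, and hence $\sr(A)$. Choose a polynomial on $\C^m$ taking the required values on the finite set $e(E)$. Each monomial in the coordinates of $e(A)$ is the character of a tensor product of exterior powers.
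\end{proof}

Next we recall the Long--Moody construction. Let
\[
1\longrightarrow\pi\longrightarrow G\longrightarrow Q\longrightarrow 1
\]
be an exact sequence with a splitting $s:Q\to G$, where $\pi$ is free on $x_1,\ldots,x_d$. The augmentation ideal $I$ of $\Z[\pi]$ is a free right $\Z[\pi]$--module with basis $x_1-1,\ldots,x_d-1$. If $M$ is a $G$--module, then $G$ acts on $I\otimes_{\Z[\pi]}M$ by
\[
\gamma(u\otimes v)=\gamma u\gamma^{-1}\otimes\gamma v .
\]
We put
\[
F(M)=M\oplus\big(I\otimes_{\Z[\pi]}M\big),
\]
and regard it as a $Q$--module by means of $s$.

\begin{lemma}\label{lem:LM}
The functor $F$ has the following properties.
\begin{enumerate}
\item[(i)] Suppose that $M$ is also a free right module of rank $k$ over a ring $R$, and that the two actions commute. Then $F(M)$ is a free right $R$--module of rank $(d+1)k$ on which $Q$ acts $R$--linearly. For every left $R$--module $V$ we have $F(M)\otimes_RV\cong F(M\otimes_RV)$ as $Q$--modules.
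\item[(ii)] If $M'$ is a subquotient of the $G$--module $M$, then each $H_i(\pi;M')$ is a subquotient of the $Q$--module $F(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The basis of $I$ identifies $F(M)$ with $M^{d+1}$, naturally in $M$. This gives (i) and shows that $F$ is exact. In particular $F(M')$ is a subquotient of $F(M)$. The map $I\otimes_{\Z[\pi]}M'\to M'$ given by $u\otimes v\mapsto uv$ is $G$--equivariant. Its kernel is $H_1(\pi;M')$ and its cokernel is $H_0(\pi;M')$, with their usual actions of $Q$. The other homology groups vanish because $\pi$ is free.
\end{proof}

Finally, let $B$ be a normal subgroup of a group $G$ and let $\tau:G\to\Lambda$ be a homomorphism. Let $G$ act on $\Z[\Lambda]$ by left multiplication through $\tau$. Then $G/B$ acts on $H_*(B;\Z[\Lambda])$, commuting with the right action of $\Lambda$.

\begin{lemma}\label{lem:UCT}
If $f\in G/B$ acts trivially on $H_*(B;\Z[\Lambda])$, then it acts unipotently on $H_i(B;V)$ for every $\Lambda$--module $V$ and every $i$.
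\end{lemma}

\begin{proof}
The bar complex $C_*(B;\Z[\Lambda])$ consists of free right $\Z[\Lambda]$--modules, and $G$ acts on it by $\Z[\Lambda]$--linear chain maps. Its tensor product with $V$ is $C_*(B;V)$. So there is a first quadrant spectral sequence
\[
E^2_{a,b}={\rm Tor}^{\Z[\Lambda]}_a\big(H_b(B;\Z[\Lambda]),V\big)\Longrightarrow H_{a+b}(B;V)
\]
on which $G$ acts. A lift of $f$ is the identity on $E^2$. It is therefore the identity on the successive quotients of a finite filtration of $H_i(B;V)$.
\end{proof}

\section{The mapping class group results}\label{sec:mcg}

Let $X$ be a closed oriented surface of genus $g\geq 3$ with $p\geq0$ points removed, and set
\[
n=4g-4+p .
\]
Let $X=X_0\supset X_1\supset\cdots\supset X_n$, where each surface is obtained from the previous one by removing a point. We write $\Gamma_j$ for the group of mapping classes of $X_j$ fixing each puncture, and $\pi_j$ for the fundamental group of $X_j$. There are Birman exact sequences~\cite{fm}
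\begin{equation}\label{eqn:birman}
1\longrightarrow\pi_j\longrightarrow\Gamma_{j+1}\longrightarrow\Gamma_j\longrightarrow1 .
\end{equation}
The kernel $B$ of $\Gamma_n\to\Gamma_0$ is the fundamental group of the space $C$ of ordered configurations of $n$ points in $X$. This space is aspherical and has the homotopy type of a finite complex.

\subsection{Normal subgroups}
We call a pseudo--Anosov element of $\Gamma_0$ \emph{principal} if its foliations have one prong at each puncture and three prongs at each singularity in $X$. By the Euler--Poincar\'e formula there are then exactly $n$ singularities in $X$.

We use the following standard facts about the space $\MF$ of measured foliations on $X$ and the sphere $\PMF$ of their projective classes.
\begin{enumerate}
\item[(a)] The action of $\Gamma_0$ on $\PMF$ is faithful, and every orbit is dense~\cite{flp,mp}.
\item[(b)] A pseudo--Anosov class $\theta$ has two fixed points $\theta^+,\theta^-$ in $\PMF$. As $k\to\infty$, the maps $\theta^{\pm k}$ converge to $\theta^\pm$ uniformly on compact subsets of $\PMF\setminus\{\theta^\mp\}$~\cite{flp,mp}.
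\item[(c)] Send a nonzero integrable quadratic differential on a marked Riemann surface to the pair of its horizontal and vertical foliations. This map to $\MF\times\MF$ is continuous, injective and $\Gamma_0$--equivariant~\cite{hm,gm}.
\end{enumerate}

\begin{lemma}\label{lem:normal}
Every nontrivial normal subgroup $K$ of $\Gamma_0$ contains a principal pseudo--Anosov element.
\end{lemma}

\begin{proof}
We first show that for every closed ball $D\subset\PMF$ there is an element $a\in K$ such that both $a$ and $a^{-1}$ send the complement of the interior of $D$ into the interior of $D$. By (a), there is a pseudo--Anosov class $\theta$ with $\theta^+$ in the interior of $D$. If $K$ fixed $\theta^-$, then by normality it would fix the dense orbit of $\theta^-$, and it would be trivial. So some $u\in K$ moves $\theta^-$. By (b), the element $a=\theta^ku\theta^{-k}$ has the required property when $k$ is large.

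The source and the target of the map in (c) are manifolds of the same dimension, so the map is open. The differentials having only simple zeros, and a simple pole at every puncture, form a nonempty open set. Its image is unchanged if the two foliations are rescaled independently. Hence there are disjoint closed balls $D^+,D^-\subset\PMF$ such that every pair of measured foliations lying over $D^+\times D^-$ comes from such a differential.

Choose $a$ and $b$ in $K$ as in the first paragraph, for $D^+$ and $D^-$ respectively, and put $f=ab$. Then $f$ sends $D^+$ into its interior, and $f^{-1}$ sends $D^-$ into its interior. So $f$ has infinite order, and by Brouwer's theorem it fixes points $[\mathcal F^\pm]\in D^\pm$. The intersection number of $\mathcal F^+$ and $\mathcal F^-$ is positive and invariant, so $f\mathcal F^\pm=\mu^{\pm1}\mathcal F^\pm$ for some $\mu>0$. By the injectivity in (c), the class $f$ is represented by an affine map of the corresponding flat surface, which stretches the two coordinate directions by $\mu$ and $\mu^{-1}$. If $\mu=1$, this map is conformal and $f$ has finite order. Therefore $\mu\neq1$, and $f$ is a principal pseudo--Anosov element.
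\end{proof}

\subsection{Fixed points}
Let $\bar X_j$ be the compact surface with interior $X_j$, and let $h$ be a homeomorphism of $\bar X_j$ representing $f\in\Gamma_j$. If $x\in X_j$ is a fixed point of $h$, then the restriction of $h$ to $X_j\setminus\{x\}$ defines a lift $f_x\in\Gamma_{j+1}$ of $f$, well defined up to conjugation by $\pi_j$. We say that $f_x$ is obtained by \emph{marking} $x$.

Two fixed points lie in the same \emph{fixed point class} if they are joined by a path $\gamma$ such that $h(\gamma)$ is homotopic to $\gamma$ relative to its endpoints. Up to conjugation by $\pi_j$, the lift $f_x$ depends only on the class $\mathbf F$ of $x$, and we denote it by $f_{\mathbf F}$. There are finitely many classes, and each has a fixed point index $\ind(\mathbf F)\in\Z$.

By~\eqref{eqn:birman}, if $M$ is a finite--dimensional complex representation of $\Gamma_{j+1}$, then each $H_i(\pi_j;M)$ is a finite--dimensional representation of $\Gamma_j$.

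\begin{theorem}[Lefschetz formula with local coefficients; see~\cite{jiang}]\label{thm:lef}
Suppose that $h$ has no fixed point on the boundary of $\bar X_j$. Then
\[
\sum_i(-1)^i\,\tr\big(f\,|\,H_i(\pi_j;M)\big)=\sum_{\mathbf F}\ind(\mathbf F)\,\tr(f_{\mathbf F}\,|\,M).
\]
\end{theorem}

Here $M$ defines a local system on the aspherical space $\bar X_j$. The map $h$ is covered by a map of this local system, which acts as $f_x$ on the fiber over a fixed point $x$.

We apply the formula to the representatives provided by the Nielsen--Thurston classification; see~\cite{flp,jg}.

\begin{theorem}\label{thm:NT}
Every $f\in\Gamma_j$ is represented by a homeomorphism $h$ of $\bar X_j$ with the following property. There is an $h$--invariant finite family of disjoint essential annuli, including a collar of each boundary circle, such that on each component of the closure of their complement the first return map of $h$ is periodic or pseudo--Anosov. The pseudo--Anosov components and their foliations are determined by $f$ up to isotopy.
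\end{theorem}

We call these components \emph{pieces}. Collapsing the boundary circles of a pseudo--Anosov piece gives a pseudo--Anosov map of a closed surface, which may have one--pronged singularities at the collapsed circles. By a \emph{singularity} of a piece we always mean one in its interior. If a three--pronged singularity is fixed together with each of its prongs, then it is an isolated fixed point of index $-2$~\cite{jg}.

We are free to change $h$ by an isotopy inside the annuli. We arrange in this way that $h$ has no fixed point on the boundary of $\bar X_j$, and that it has the form $(z,t)\mapsto(h(z),t)$ on collars, inside the annuli, of the boundaries of the pieces. A fixed point on the boundary of a piece is then in the same class as a fixed point in the interior of an annulus.

Choose such an $h$ for each $f\in\Gamma_j$, and put
\[
Tf=\sum_{\mathbf F}\ind(\mathbf F)\,f_{\mathbf F}\in\Z[\Gamma_{j+1}].
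\]
We extend $T$ to an additive map $\Z[\Gamma_j]\to\Z[\Gamma_{j+1}]$.

\begin{definition}
Fix a real number $\lambda>1$. For $k\geq0$ we define two sets of elements of the groups $\Gamma_0,\ldots,\Gamma_n$.

A class lies in $\cP_k$ if it has exactly one pseudo--Anosov piece, the stretch factor of this piece is $\lambda$, and the piece has at least $k$ three--pronged singularities.

A class lies in $\cQ_k$ if it is pseudo--Anosov with stretch factor $\lambda$ and has exactly $k$ singularities, each of which is three--pronged and is fixed together with its prongs.
\end{definition}

Both sets are invariant under conjugation. Note that $\cQ_k\subset\cP_k$ and that $\cQ_{k-1}\cap\cP_k=\emptyset$.

\begin{lemma}\label{lem:mark}
Let $f\in\Gamma_j$ with $j<n$, and let $k\geq1$.
\begin{enumerate}
\item[(i)] If $f\in\cP_k$, then $Tf$ is an integral combination of elements of $\cP_{k-1}$.
\item[(ii)] If $f\in\cQ_k$, then $Tf=-2(f_1+\cdots+f_k)+z$, where each $f_i$ lies in $\cQ_{k-1}$ and $z$ is an integral combination of elements of $\cP_k$.
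\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\cP_k$ and let $x$ be a fixed point of $h$ in the interior of a piece or of an annulus.

If $x$ lies in a periodic piece, then $h$ is still periodic on that piece after $x$ is removed. If $x$ lies in an annulus, then removing $x$ turns the annulus into a pair of pants, on which every homeomorphism is isotopic to a periodic one. In both cases $f_x$ has the same pseudo--Anosov piece as $f$, and no other.

If $x$ lies in the pseudo--Anosov piece, then $h$ is still pseudo--Anosov on that piece after $x$ is removed, with the same foliations and stretch factor. The only singularity that can be lost is $x$ itself.

Thus $f_x\in\cP_{k-1}$ in all cases, and $f_x\in\cP_k$ unless $x$ is a singularity of the pseudo--Anosov piece. Every fixed point class contains a point of the kind we have considered, so (i) follows.

Now let $f\in\cQ_k$. If $x$ is one of the $k$ singularities, then $f_x\in\cQ_{k-1}$, and so $f_x\notin\cP_k$. If $y$ is any other fixed point, then $f_y\in\cP_k$. Hence a fixed point class that contains a singularity consists of singularities, and its index is $-2$ times the number of its points. These classes contribute $-2(f_1+\cdots+f_k)$, and the remaining classes contribute $z$.
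\end{proof}

\section{Eigenvalues of $\tau(f)$}\label{sec:eig}

For $\varepsilon\in H^1(X_n;\Z/2)$, let $X_\varepsilon\to X_n$ be the associated double cover; it is disconnected when $\varepsilon=0$. Let $H_\varepsilon$ be the subgroup of $H_1(X_\varepsilon;\Z)$ on which the deck involution acts as $-1$. We set
\begin{equation}\label{eqn:H}
H=\bigoplus_\varepsilon H_\varepsilon\otimes H_\varepsilon .
\end{equation}

A homeomorphism of $X_n$ taking $\varepsilon$ to $\varepsilon'$ has two lifts $X_\varepsilon\to X_{\varepsilon'}$. The induced maps $H_\varepsilon\to H_{\varepsilon'}$ differ by a sign, so their tensor squares agree. Therefore $\Gamma_n$ acts on the free abelian group $H$. Choosing a basis, we obtain a homomorphism
\[
\tau:\Gamma_n\longrightarrow\Lambda=\GL(m,\Z),
\]
where $m$ is the rank of $H$.

To compute $m$, put $e=-\chi(X_n)=6g-6+2p$. There are $2^{e+1}$ classes $\varepsilon$. The rank of $H_\varepsilon$ is $e$ for $\varepsilon\neq0$ and $e+1$ for $\varepsilon=0$. Thus
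\begin{equation}\label{eqn:m}
m=2^{e+1}e^2+2e+1 .
\end{equation}

The next lemma is well known~\cite{bbo,mcm}. We include its short proof.

\begin{lemma}\label{lem:nonorient}
Let $h$ be a pseudo--Anosov map of a closed connected surface $\Sigma$ with stretch factor $\lambda$, one--pronged singularities being allowed. If the foliations have a three--pronged singularity, then every eigenvalue of $h$ on $H_1(\Sigma;\C)$ has modulus less than $\lambda$.
\end{lemma}

\begin{proof}
The foliations give $\Sigma$ a complex structure. Away from a finite set they also give flat charts $z=x+iy$, well defined up to $z\mapsto\pm z+c$, in which the derivative of $h$ is $\pm{\rm Diag}(\lambda,\lambda^{-1})$.

Let $\mu$ be an eigenvalue on cohomology, and let $\alpha=\varphi\,dx+\psi\,dy$ be a nonzero complex harmonic form representing an eigenvector. The harmonic form $\mu\alpha$ has the least $L^2$--norm in the class of $h^*\alpha$. Since $h$ preserves area,
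\[
|\mu|^2\big(\|\varphi\|^2+\|\psi\|^2\big)\leq\|h^*\alpha\|^2=\lambda^2\|\varphi\|^2+\lambda^{-2}\|\psi\|^2 .
\]
If $|\mu|\geq\lambda$, then $\psi=0$. As $\alpha$ is closed and coclosed, $\varphi$ is then locally constant in every chart. So $\alpha$ is a constant nonzero multiple of a globally consistent choice of $dx$. No such choice exists around a three--pronged singularity.
\end{proof}

\begin{lemma}\label{lem:sr}
Let $f\in\Gamma_n$.
\begin{enumerate}
\item[(i)] If $f\in\cQ_0$, then $\sr(\tau(f))\geq\lambda^2$.
\item[(ii)] If $f\in\cP_1$, then $\sr(\tau(f))<\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The foliations of $f$ have no singularity in $X_n$. So their orientation cover is $X_\varepsilon$ for some $\varepsilon$, and $f$ fixes $\varepsilon$. On this cover the forms $dx$ and $dy$ are globally defined, and the deck involution changes their signs. They are the real and imaginary parts of a nonzero holomorphic form on the closed surface obtained by filling in the punctures, so their classes in $H^1(X_\varepsilon;\R)$ are nonzero. A lift of $f$ multiplies one of them by $\pm\lambda$. Hence $\pm\lambda$ is an eigenvalue on $H_\varepsilon$, and $\lambda^2$ is an eigenvalue of $\tau(f)$.

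(ii) We may replace $f$ by a power, and $\lambda$ by the same power. So we may assume that $f$ fixes every $\varepsilon$. It then suffices to show that, for each $\varepsilon$, a lift $\tilde h$ of the representative $h$ has spectral radius less than $\lambda$ on $H_1(X_\varepsilon;\C)$.

The pieces of $h$ lift to pieces of $\tilde h$. Passing to a further power, we may assume that $\tilde h$ preserves each of these pieces and each of their oriented boundary circles, and that it is the identity on the periodic ones.

Let $W_1\subset H_1(X_\varepsilon;\C)$ be the span of the boundary circles of the pieces, and let $W_2$ be the span of all cycles contained in pieces. The action on $W_1$ is trivial. By the Mayer--Vietoris sequence, so is the action on $H_1(X_\varepsilon;\C)/W_2$. The space $W_2/W_1$ is a quotient of the direct sum of the first homology groups of the closed surfaces obtained by collapsing the boundary circles of the pieces. Thus every eigenvalue other than $1$ occurs on the closed surface obtained from some pseudo--Anosov piece of $\tilde h$.

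Such a piece is an unbranched cover of the pseudo--Anosov piece of $h$. It therefore has stretch factor $\lambda$ and a three--pronged singularity, and Lemma~\ref{lem:nonorient} applies.
\end{proof}

\subsection{The main lemma}
Let $V$ be a finite--dimensional complex representation of $\Lambda$, viewed as a representation of $\Gamma_n$ through $\tau$. For a sequence $\mathbf i=(i_0,\ldots,i_{n-1})$ with entries in $\{0,1,2\}$, put
\[
V_{\mathbf i}=H_{i_0}\Big(\pi_0;H_{i_1}\big(\pi_1;\cdots H_{i_{n-1}}(\pi_{n-1};V)\cdots\big)\Big).
\]
This is a finite--dimensional representation of $\Gamma_0$. For $f\in\Gamma_0$ we define
\[
L(f,V)=\sum_{\mathbf i}(-1)^{i_0+\cdots+i_{n-1}}\,\tr(f\,|\,V_{\mathbf i}).
\]

Applying Theorem~\ref{thm:lef} $n$ times gives
\begin{equation}\label{eqn:L}
L(f,V)=\tr\big(T^nf\,|\,V\big),
\end{equation}
where the trace is extended additively to $\Z[\Gamma_n]$. The element $T^nf$ does not depend on $V$. For the identity element, taking Euler characteristics at each stage gives
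\begin{equation}\label{eqn:L1}
L(1,V)=\chi\cdot\dim V,\qquad\text{where }\chi=\chi(X_0)\chi(X_1)\cdots\chi(X_{n-1}).
\end{equation}

\begin{lemma}\label{lem:main}
Let $K$ be a nontrivial normal subgroup of $\Gamma_0$. Then there are an element $f\in K$ and a finite--dimensional complex representation $V$ of $\Lambda$ such that $L(f,V)\neq L(1,V)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, the subgroup $K$ contains a principal pseudo--Anosov element. Let $f$ be a power of it which fixes each singularity and each prong, and let $\lambda$ be the stretch factor of $f$. Then $f\in\cQ_n$.

We claim that, for $0\leq j\leq n$,
\[
T^jf=(-2)^j\,y_j+z_j,
\]
where $y_j$ is a sum of $n!/(n-j)!$ elements of $\cQ_{n-j}$ and $z_j$ is an integral combination of elements of $\cP_{n-j+1}$. For $j=0$ take $y_0=f$ and $z_0=0$. To pass from $j$ to $j+1$, apply part (ii) of Lemma~\ref{lem:mark} to the terms of $y_j$ and part (i) to the terms of $z_j$. This proves the claim.

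In particular,
\[
T^nf=(-2)^n\,y_n+z_n,
\]
where $y_n$ is a sum of $n!$ elements of $\cQ_0$ and $z_n$ is a combination of elements of $\cP_1$. By Lemma~\ref{lem:sr}, the image under $\tau$ of each term of $y_n$ has spectral radius at least $\lambda^2$, and the image of each term of $z_n$ has spectral radius less than $\lambda^2$.

Let $E\subset\Lambda$ consist of all these images together with the identity matrix. Apply Lemma~\ref{lem:interp} to $E$ with $c=\lambda^2$, and let $a_i$ and $V_i$ be the resulting numbers and representations. Then~\eqref{eqn:L} and~\eqref{eqn:L1} give
\[
\sum_ia_i\,L(f,V_i)=(-2)^n\,n!
\qquad\text{and}\qquad
\sum_ia_i\,L(1,V_i)=\chi\sum_ia_i\,\tr(1\,|\,V_i)=0 .
\]
Hence $L(f,V_i)\neq L(1,V_i)$ for some $i$.
\end{proof}

\section{A faithful action on homology: Proof of Theorem~\ref{thm:main2}}\label{sec:homology}

Let $X$ be the complement of the marked points in $S$, so that $\Mod(S)=\Gamma_0$. For a configuration $P\in C$, let $H_P$ be the free abelian group defined by~\eqref{eqn:H} for the surface $X\setminus P$. These groups form a local system on $C$.

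Let $\widehat C$ be the space of pairs consisting of a configuration $P$ and an isomorphism $\Z^m\to H_P$. The group $\Lambda=\GL(m,\Z)$ acts on $\widehat C$ on the right by precomposition, and $\widehat C\to C$ is a regular covering with deck group $\Lambda$. A diffeomorphism $h$ of $X$ induces canonical isomorphisms $H_P\to H_{h(P)}$. It therefore lifts to $\widehat C$, and the lift commutes with $\Lambda$. This proves (i).

The monodromy of the covering is the restriction of $\tau$ to $B=\pi_1(C)$. Since $C$ is aspherical,
\[
H_*(\widehat C;\Z)=H_*(B;\Z[\Lambda]).
\]
The action of $\Gamma_0=\Gamma_n/B$ on this group is the one considered in Lemma~\ref{lem:UCT}.

Let $B_j$ be the kernel of $\Gamma_j\to\Gamma_0$, so that $B_0=1$ and $B_n=B$. For a finite--dimensional representation $M$ of $\Gamma_{j+1}$, the Hochschild--Serre spectral sequence
\[
H_a\big(B_j;H_b(\pi_j;M)\big)\Longrightarrow H_{a+b}(B_{j+1};M)
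\]
is a spectral sequence of finite--dimensional representations of $\Gamma_0$, with finitely many nonzero terms. The alternating sum of traces does not change from one page to the next. Using this for $j=n-1,\ldots,0$, we get
\begin{equation}\label{eqn:HS}
L(f,V)=\sum_i(-1)^i\,\tr\big(f\,|\,H_i(B;V)\big).
\end{equation}

Now let $K$ be the kernel of the action of $\Gamma_0$ on $H_*(\widehat C;\Z)$. By Lemma~\ref{lem:UCT}, every $f\in K$ acts unipotently on every $H_i(B;V)$. So~\eqref{eqn:HS} gives $L(f,V)=L(1,V)$ for all $f\in K$ and all $V$. By Lemma~\ref{lem:main}, the normal subgroup $K$ is trivial. This proves (ii).
\qed

\section{Faithful matrices: Proof of Theorem~\ref{thm:main1}}\label{sec:matrices}

\textbf{Step 1: Enlarging the surface.}
Glue a surface of genus three with two boundary circles to one boundary circle of $S$, and glue a one--holed torus to each of the others. The resulting surface $S'$ has genus at least three and exactly one boundary circle. Let $X$ be the interior of $S'$ with the marked points removed. From now on $g$ and $p\geq1$ denote the genus and the number of punctures of $X$, and we use the notation of Sections~\ref{sec:mcg} and~\ref{sec:eig}.

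Every component of the complement of $S$ in $S'$ has positive genus. Hence the composite
\begin{equation}\label{eqn:incl}
\Mod(S)\longrightarrow\Mod(S')\longrightarrow\Gamma_0
\end{equation}
is injective. This is~\cite[Theorem 3.18]{fm}, except when $S$ is an annulus without marked points, and in that case it holds because a Dehn twist about an essential curve has infinite order.

\textbf{Step 2: The construction.}
Let $G_j$ be the mapping class group of $S'$ with $j$ additional marked points, so that $G_0=\Mod(S')$. Replacing the boundary circle by a puncture gives surjections $c_j:G_j\to\Gamma_j$. They map the Birman sequence
\[
1\longrightarrow\pi_j\longrightarrow G_{j+1}\longrightarrow G_j\longrightarrow1
\]
onto~\eqref{eqn:birman}, by the identity on $\pi_j$. This sequence splits: place the new marked point in a collar of the boundary on which the diffeomorphisms are the identity. The group $\pi_j$ is free of rank $r+j$, where $r=2g+p-1$. So Section~\ref{sec:prlm} provides a functor $F_j$ from $G_{j+1}$--modules to $G_j$--modules.

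Let $G_n$ act on $\Z[\Lambda]$ by left multiplication through $\tau c_n$, and put
\[
W=F_0F_1\cdots F_{n-1}\big(\Z[\Lambda]\big).
\]
By Lemma~\ref{lem:LM}(i), $W$ is a free right $\Z[\Lambda]$--module of rank
\[
N=\prod_{j=0}^{n-1}(r+j+1)=\frac{(6g+2p-5)!}{(2g+p-1)!},
\]
and $G_0$ acts on it by $\Z[\Lambda]$--linear automorphisms. A choice of basis gives a homomorphism
\[
\Phi':G_0\longrightarrow\GL\big(N,\Z[\Lambda]\big),
\]
with $m$ as in~\eqref{eqn:m}. We define $\Phi$ to be the restriction of $\Phi'$ to $\Mod(S)$.

\textbf{Step 3: Specialization.}
Let $V$ be a finite--dimensional complex representation of $\Lambda$. By Lemma~\ref{lem:LM}(i),
\[
W\otimes_{\Z[\Lambda]}V\cong F_0F_1\cdots F_{n-1}(V)
\]
as $G_0$--modules. Apply Lemma~\ref{lem:LM}(ii) to $F_{n-1},\ldots,F_0$ in turn. It shows that each $V_{\mathbf i}$, regarded as a $G_0$--module through $c_0$, is a subquotient of this module. So an element of $\ker\Phi'$ acts trivially on every $V_{\mathbf i}$. Consequently
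\[
L(f,V)=L(1,V)\qquad\text{for all }f\in c_0(\ker\Phi')\text{ and all }V.
\]

\textbf{Step 4: The kernel.}
Since $c_0$ is surjective, $c_0(\ker\Phi')$ is a normal subgroup of $\Gamma_0$. By Step 3 and Lemma~\ref{lem:main} it is trivial. An element of $\ker\Phi$ therefore has trivial image under the injective map~\eqref{eqn:incl}. Hence $\Phi$ is injective, and Theorem~\ref{thm:main1} is proved.
\qed

\end{document}
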